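\documentclass{article}

\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries}{\thesection}{1em}{}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}{\mathbf{1}}

\title{A Short Proof of Bootstrap Consistency\\ for Chatterjee's Rank Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Dette and Kroll that the $m$ out of $n$ bootstrap for Chatterjee's rank correlation is consistent in the Kolmogorov distance. Cutting a shuffled sample into disjoint blocks yields one finite sample inequality that covers both cases of their theorem. Counting level crossings shows that $m=o(n)$ suffices with or without ties, so their condition $m=o(\sqrt n)$ can be dropped. The same count gives a short proof of the underlying central limit theorem. As a result, no earlier theorem about Chatterjee's rank correlation is needed.
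\end{abstract}

\section{Introduction}
\label{sec:introduction}

Classical correlation coefficients can vanish even when one variable determines the other. The dependence measure of \citet{dss} avoids this defect, and \citet{chatterjee} found a rank statistic that estimates it. Inference with this statistic requires an approximation of its distribution, which depends on the unknown law of the data.

Let $(X_i,Y_i)$, $i\in\mathbb N$, be independent and identically distributed (iid) copies of a vector $(X,Y)$ in $\mathbb R^2$. Sort the first $n$ pairs by their first coordinate, breaking ties at random, and call the result $(X_{(i)},Y_{(i)})$, $1\le i\le n$. With $r_i:=\#\{j: Y_{(j)}\le Y_{(i)}\}$ and $l_i:=\#\{j: Y_{(j)}\ge Y_{(i)}\}$, Chatterjee's rank correlation is
$$
\xi_n:=1-\frac{nN_n}{2D_n},\qquad N_n:=\sum_{i=1}^{n-1}|r_{i+1}-r_i|,\qquad D_n:=\sum_{i=1}^n l_i(n-l_i).
$$
Without ties among the $Y_i$, this equals $1-3N_n/(n^2-1)$. If all the $Y_i$ coincide, then $N_n=D_n=0$ and we put $\xi_n:=0$; any other value in $[-1,1]$ would do. We study
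$$
T_n:=\sqrt n\,(\xi_n-\E\xi_n).
$$

Asymptotic normality of $T_n$ was proved by \citet{chatterjee} under independence, by \citet{linhan} for continuous distributions, and by \citet{kroll} in general. \citet{cgp} give a martingale approach with an explicit limiting variance. The ordinary bootstrap is inconsistent \citep{linhanfail}, but \citet{dk} showed that subsampling in the sense of \citet{pr} works. Their proof has two separate cases, both resting on a theorem of \citet{bgz}. One case needs a comparison of $U$- and $V$-statistics of growing order and assumes $m=o(\sqrt n)$. The other relies on the long analysis of \citet{linhan}.

This article replaces these steps with two observations. First, a shuffled sample splits into $\lfloor n/m\rfloor$ independent subsamples. This controls both the bootstrap distribution and its random centring. The device is due to \citet{hoeffding} and is standard in subsampling; see \citet{pr}, and \citet{rs} for bounds in the Kolmogorov distance. Second, $N_n$ counts level crossings, so the effect of inserting one observation can be written down exactly. Bounding this effect gives $\Var(T_n)=\mathcal O(1)$, and finding its limit gives asymptotic normality.

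Section \ref{sec:mains} states the results and Section \ref{sec:finite} the finite sample inequality behind them. Section \ref{sec:conclusion} concludes, and all proofs are in Section \ref{sec:proof}.

\section{Main Result}
\label{sec:mains}

Let $\mathcal D$ be the $\sigma$-algebra generated by the first $n$ pairs. Select $m<n$ of these pairs uniformly without replacement, and let $\xi_m^*$ be their rank correlation, with ties again broken at random. Denote by $F_{m,n}^*$ the conditional distribution function, given $\mathcal D$, of
$$
T_{m,n}^*:=\sqrt m\,\big(\xi_m^*-\E[\xi_m^*\mid\mathcal D]\big).
$$
We write $\Phi_\sigma$ for the distribution function of $\mathcal N(0,\sigma^2)$ and $\|\cdot\|_\infty$ for the supremum norm.

\begin{theorem}
\label{thm:main}
Let $m\to\infty$ and $m=o(n)$. Assume that
\begin{enumerate}[(i)]
\item $T_n$ converges in distribution to $\mathcal N(0,\sigma^2)$ for some $\sigma>0$, or
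\item $Y$ is not almost surely equal to a measurable function of $X$.
\end{enumerate}
In case (ii), condition (i) holds as well, which defines $\sigma$. In both cases
$$
\|F_{m,n}^*-\Phi_\sigma\|_\infty\xrightarrow[n\to\infty]{}0\qquad\text{in mean, and hence in probability.}
$$
\end{theorem}

This contains Theorem 1 of \citet{dk}, which additionally assumes $m=o(\sqrt n)$ in case (i) and a continuous joint distribution function in case (ii). Their Remark 1(iv) raises the question of relaxing the first restriction. The passage from (ii) to (i) is the following limit theorem.

\begin{theorem}
\label{thm:clt}
If $Y$ is not almost surely constant, then $T_n$ converges in distribution to $\mathcal N(0,\sigma^2)$, with $\sigma^2$ given by \eqref{eq:sigma} below. Moreover, $\sigma=0$ if and only if $Y$ is almost surely a measurable function of $X$.
\end{theorem}

\begin{remark}
For Theorem \ref{thm:clt} we claim only the proof. Normality in this generality is due to \citet{kroll}, and the criterion for $\sigma=0$ was proved for continuous distributions by \citet{linhan}. Several ingredients also have precedents. \citet{chatterjee} uses bounded differences to prove concentration, and his consistency proof contains a version of Lemma \ref{lem:neighbours}. \citet{linhan} approximate $\xi_n$ by a sum of local terms. \citet{ggkl} separate the ordered inputs from independent noise and use a central limit theorem for $1$-dependent variables. Insertion costs are a familiar route to normality in geometric probability \citep{py}. Our shortcut is to apply the Efron--Stein inequality to the \emph{difference} between the statistic and its local approximation, so that no covariances of ranks have to be computed.
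\end{remark}

\section{Finite sample properties}
\label{sec:finite}

Let $F_m$ be the distribution function of $T_m$. The next bound holds for every law of $(X,Y)$.

\begin{proposition}
\label{prop:finite}
For $2\le m<n$, $k:=\lfloor n/m\rfloor$ and every $\sigma>0$,
\begin{equation}
\label{eq:finite}
\E\|F_{m,n}^*-\Phi_\sigma\|_\infty\le\|F_m-\Phi_\sigma\|_\infty+\frac{3}{2k^{1/3}}+\frac1\sigma\sqrt{\frac{\Var(T_m)}{2\pi k}}.
\end{equation}
\end{proposition}

\begin{remark}
\label{rem:original}
Given the facts about $\xi_n$ that \citet{dk} take as known, Proposition \ref{prop:finite} alone proves their theorem. In their first case, $|\xi_m|\le1$ and $m=o(\sqrt n)$ give $\Var(T_m)/k\le m/k\to0$. In their second case, Theorem 1.1 and Proposition 1.2 of \citet{linhan} state that $T_m/\sqrt{\Var(T_m)}$ is asymptotically standard normal and that $\Var(T_m)$ converges to some $\sigma^2\in(0,\infty)$. Either way, the right-hand side of \eqref{eq:finite} tends to zero. Section \ref{sec:blocks} therefore replaces their entire argument. Sections \ref{sec:variance} and \ref{sec:clt} prove the quoted inputs and remove the two restrictions.
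\end{remark}

\section{Conclusions}
\label{sec:conclusion}

Ties require neither a separate proof nor smaller subsamples. For every law under which $Y$ is not a function of $X$, the $m$ out of $n$ bootstrap is consistent as soon as $m\to\infty$ and $m/n\to0$. Under functional dependence $T_n$ tends to zero, and we make no claim about other normalisations. Besides the classical limit theorems for iid variables, the proof uses only the Efron--Stein inequality and the central limit theorem for bounded $1$-dependent variables.

\section{Proofs}
\label{sec:proof}

\subsection{Proof of Proposition \ref{prop:finite}}
\label{sec:blocks}

Permute the sample uniformly at random and take $k$ consecutive disjoint blocks of length $m$. Let $W_j$ be the value of $\sqrt m(\xi_m-\E\xi_m)$ on block $j$, with ties broken independently in each block. Unconditionally, $W_1,\dots,W_k$ are iid copies of $T_m$. Given $\mathcal D$, each is distributed as $\sqrt m(\xi_m^*-\E\xi_m)$. Hence $\E[f(W_1)\mid\mathcal D]=\E[k^{-1}\sum_jf(W_j)\mid\mathcal D]$ for any measurable $f$, and Jensen's inequality gives
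\begin{equation}
\label{eq:blocks}
\E\big(\E[f(W_1)\mid\mathcal D]-\E f(T_m)\big)^2\le\frac{\Var f(T_m)}{k}.
\end{equation}
All moments exist because $T_m$ takes finitely many values.

Put $G(x):=\Prob(W_1\le x\mid\mathcal D)$ and $M:=\E[W_1\mid\mathcal D]$, so that $F_{m,n}^*(x)=G(x+M)$. Since $\Phi_\sigma$ is Lipschitz,
$$
\|F_{m,n}^*-\Phi_\sigma\|_\infty\le\|G-\Phi_\sigma\|_\infty+\frac{|M|}{\sigma\sqrt{2\pi}},
$$
and \eqref{eq:blocks} with $f(x)=x$ gives $\E|M|\le\sqrt{\Var(T_m)/k}$. Next, let $J:=\lceil k^{1/3}\rceil$ and $x_j:=\Phi_\sigma^{-1}(j/J)$ for $1\le j<J$. By monotonicity,
$$
\|G-\Phi_\sigma\|_\infty\le\frac1J+\|F_m-\Phi_\sigma\|_\infty+\Big(\sum_{j<J}\big(G(x_j)-F_m(x_j)\big)^2\Big)^{1/2}.
$$
By \eqref{eq:blocks} with $f=\ind_{(-\infty,x_j]}$, the last term has expectation at most $\sqrt{(J-1)/(4k)}\le k^{-1/3}/2$. Adding the bounds proves \eqref{eq:finite}. \qed

\subsection{Proof of Theorem \ref{thm:main}}
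\label{sec:variance}

We use the inequality of \citet{es} in the following form \citep[see][Theorem 3.1]{blm}. If $Z_1,\dots,Z_n$ are iid, $S$ is a bounded symmetric function of them, and $S'$ is a bounded function of $Z_1,\dots,Z_{n-1}$, then
\begin{equation}
\label{eq:es}
\Var(S)\le n\,\E(S-S')^2.
\end{equation}
To break ties, attach independent uniform marks $V_i$ to the observations and sort by $(X_i,V_i)$ lexicographically. Then $N_n$ and $D_n$ are almost surely symmetric functions of iid triples. Put
$$
A_n:=\frac{N_n}{n^2},\qquad B_n:=\frac{2D_n}{n^3},\qquad R_n:=1-\xi_n,\qquad \beta:=2\,\Prob(Y_1<Y_2\le Y_3).
$$
We always have $R_nB_n=A_n$, even if $B_n=0$, and therefore
\begin{equation}
\label{eq:ratio}
R_n\,\E B_n-\E A_n=(A_n-\E A_n)-R_n(B_n-\E B_n).
\end{equation}

\begin{lemma}
\label{lem:variance}
We have $0\le R_n\le2$, $\Var(A_n)\le9/n$, $\Var(B_n)\le36/n$ and $\E B_n\to\beta$. If $Y$ is not almost surely constant, then $\beta>0$ and $\limsup_n\Var(T_n)\le(15/\beta)^2$.
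\end{lemma}

\begin{proof}
Let
$$
C_n(t):=\sum_{i<n}\big|\ind\{Y_{(i+1)}\ge t\}-\ind\{Y_{(i)}\ge t\}\big|
$$
be the number of adjacent pairs that cross the level $t$. From the definitions of $r_i$ and $l_i$,
$$
N_n=\sum_{j\le n}C_n(Y_j),\qquad D_n=\#\{(i,j,h)\in\{1,\dots,n\}^3: Y_i<Y_j\le Y_h\}.
$$
A crossing pair has one member on each side of the level, and each observation lies in at most two adjacent pairs. Thus $C_n(Y_{(j)})\le2\min(l_j,n-l_j)\le4l_j(n-l_j)/n$. Summing over $j$ gives $R_n\le2$.

Inserting observation $n$ either replaces one adjacent pair by two or adds a pair at an end. Hence $0\le C_n-C_{n-1}\le2$, and
\begin{equation}
\label{eq:insert}
N_n-N_{n-1}=C_{n-1}(Y_n)+\sum_{j\le n}(C_n-C_{n-1})(Y_j)\in[0,3n].
\end{equation}
Also $0\le D_n-D_{n-1}\le3n^2$, since at most $3n^2$ triples contain the index $n$. Applying \eqref{eq:es} to $N_n$ and $D_n$ gives the two variance bounds.

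All but $\mathcal O(n^2)$ triples have distinct indices, so $\E B_n\to\beta$. If $Y$ is not constant, choose $t$ with $0<\Prob(Y<t)<1$; then $\beta\ge\Prob(Y<t)\,\Prob(Y\ge t)^2>0$. Finally, the right-hand side of \eqref{eq:ratio} has $L^2$-norm at most $(3+2\cdot6)/\sqrt n$, whence $(\E B_n)^2\,\Var(T_n)\le15^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Either condition excludes a constant $Y$, and (ii) implies (i) by Theorem \ref{thm:clt}. Under (i), $\|F_m-\Phi_\sigma\|_\infty\to0$, because weak convergence to a continuous distribution function is uniform. By Lemma \ref{lem:variance}, $\Var(T_m)$ is bounded. Since $k\to\infty$, the right-hand side of \eqref{eq:finite} tends to zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}
\label{sec:clt}

Let $q(x,\cdot)$ be the quantile function of $Y$ given $X=x$. We may assume that $Y_i=q(X_i,U_i)$, where the $U_i$ are iid uniform on $(0,1)$ and independent of $\mathcal X:=\sigma(X_i,V_i:i\in\mathbb N)$. Below, $U$ and $U'$ are uniform variables independent of each other and of everything else.

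The subscripts $-$ and $+$ refer to the predecessor and the successor of observation $n$ in the sorted sample of size $n$. Both exist on an event $\Omega_n\in\mathcal X$ of probability $1-2/n$. On this event, given $\mathcal X$, the vector $\mathbf U:=(U_-,U_n,U_+)$ is uniform on $(0,1)^3$. We write $\approx$ if the difference of two random variables, multiplied by $\ind_{\Omega_n}$, tends to zero in probability.

\begin{lemma}
\label{lem:neighbours}
For every bounded measurable $\psi$, we have $\psi(X_\pm,\mathbf U)\approx\psi(X_n,\mathbf U)$.
\end{lemma}

\begin{proof}
We prove convergence in $L^1$. By Fubini's theorem and bounded convergence, we may fix the value of $\mathbf U$ and so assume that $\psi$ depends on $x$ only. Let $\varphi$ be a step function with finitely many jumps and total variation $\mathrm{TV}(\varphi)$. By exchangeability,
$$
\E\big[\ind_{\Omega_n}|\psi(X_\pm)-\psi(X_n)|\big]\le\frac1n\,\E\sum_{i<n}|\psi(X_{(i+1)})-\psi(X_{(i)})|\le\frac{\mathrm{TV}(\varphi)}{n}+2\,\E|\psi(X)-\varphi(X)|.
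$$
Such step functions are dense in $L^1(\Prob^X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
\emph{Step 1: the effect of one observation.} Let $H$ be the distribution function of $Y$, and define the bounded functions
\begin{align*}
\rho(x;u,u')&:=|H(q(x,u))-H(q(x,u'))|,\\
c(t)&:=\E\big|\ind\{q(X,U)\ge t\}-\ind\{q(X,U')\ge t\}\big|,\\
d(t)&:=2\,\big[\Prob(t<Y_1\le Y_2)+\Prob(Y_1<t\le Y_2)+\Prob(Y_1<Y_2\le t)\big].
\end{align*}
For fixed $t$, exchangeability and Lemma \ref{lem:neighbours} give
$$
\E C_n(t)/n=\E\big[\ind_{\Omega_n}|\ind\{Y_+\ge t\}-\ind\{Y_n\ge t\}|\big]+\mathcal O(1/n)\to c(t),
$$
while $\Var(C_n(t))\le4n$ by \eqref{eq:es}. As $Y_n$ is independent of $C_{n-1}$, bounded convergence yields $C_{n-1}(Y_n)/n\approx c(Y_n)$. In particular, $\E A_n=\E C_n(Y_n)/n\to\E c(Y)$. By \eqref{eq:ratio} and Lemma \ref{lem:variance},
\begin{equation}
\label{eq:theta}
R_n\to\theta:=\E c(Y)/\beta\qquad\text{in }L^2.
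\end{equation}

On $\Omega_n$, the sum in \eqref{eq:insert} divided by $n$ equals
$$
|H_n(Y_-)-H_n(Y_n)|+|H_n(Y_n)-H_n(Y_+)|-|H_n(Y_-)-H_n(Y_+)|,
$$
where $H_n$ is the empirical distribution function of $Y_1,\dots,Y_n$. The Glivenko--Cantelli theorem lets us replace $H_n$ by $H$, and Lemma \ref{lem:neighbours} lets us replace $H(Y_\pm)$ by $H(q(X_n,U_\pm))$. Hence
\begin{equation}
\label{eq:dN}
(N_n-N_{n-1})/n\approx c(Y_n)+\rho(X_n;U_-,U_n)+\rho(X_n;U_n,U_+)-\rho(X_n;U_-,U_+).
\end{equation}
Apart from $\mathcal O(n)$ triples with repeated indices, $D_n-D_{n-1}$ counts the triples with the index $n$ in exactly one of the three positions. Given $Y_n$, each of the three counts is a sum of indicators over pairs of iid variables, with variance $\mathcal O(n^3)$. So Chebyshev's inequality gives
\begin{equation}
\label{eq:dD}
2(D_n-D_{n-1})/n^2\approx d(Y_n).
\end{equation}

\emph{Step 2: a local statistic with the same increments.} Decompose
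$$
\rho(x;u,u')=a(x,u)+a(x,u')+b(x;u,u'),\qquad a(x,u):=\E\rho(x;u,U)-\tfrac12\E\rho(x;U,U').
$$
Then $b$ integrates to zero in each of $u$ and $u'$. With $w(x,u):=2a(x,u)+(c-\theta d)(q(x,u))$, put
$$
L_n:=\sum_{i\le n}w(X_i,U_i)+\sum_{i<n}b(X_{(i)};U_{(i)},U_{(i+1)}).
$$
On $\Omega_n$,
$$
L_n-L_{n-1}=w(X_n,U_n)+b(X_-;U_-,U_n)+b(X_n;U_n,U_+)-b(X_-;U_-,U_+).
$$
Lemma \ref{lem:neighbours} replaces $X_-$ by $X_n$ here. In \eqref{eq:dN}, the terms $a(X_n,U_\pm)$ cancel. Comparing with \eqref{eq:dN} and \eqref{eq:dD}, we find
$$
L_n-L_{n-1}\approx(N_n-N_{n-1})/n-2\theta(D_n-D_{n-1})/n^2.
$$
Both sides are uniformly bounded, also outside $\Omega_n$, so their difference tends to zero in $L^2$. Apply \eqref{eq:es} with $S=N_n/n-2\theta D_n/n^2-L_n$ and $S'=N_{n-1}/n-2\theta D_{n-1}/n^2-L_{n-1}$. This gives
\begin{equation}
\label{eq:approx}
\Var\big(n(A_n-\theta B_n)-L_n\big)=o(n).
\end{equation}
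By \eqref{eq:theta}, Lemma \ref{lem:variance} and the Cauchy--Schwarz inequality, $\sqrt n(R_n-\theta)(B_n-\E B_n)\to0$ in $L^1$. We may thus replace $R_n$ by $\theta$ on the right-hand side of \eqref{eq:ratio}. Multiplying by $\sqrt n$, centring both sides and using \eqref{eq:approx}, we obtain
\begin{equation}
\label{eq:linear}
\E\big|(\E B_n)\,T_n+(L_n-\E L_n)/\sqrt n\big|\to0.
\end{equation}

\emph{Step 3: normality.} We use the central limit theorem for $1$-dependent arrays \citep{berk}. It states that if the $n$th row consists of at most $n$ centred $1$-dependent variables, all bounded by one constant, and the row sum has variance $n\tau^2+o(n)$, then the row sum divided by $\sqrt n$ converges in distribution to $\mathcal N(0,\tau^2)$. (For $\tau=0$ this is Chebyshev's inequality.)

Let $g(x):=\E w(x,U)$. Then
$$
L_n-\E L_n=\sum_{i\le n}\big(g(X_i)-\E g(X)\big)+\sum_{i<n}\zeta_i+\mathcal O(1),
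$$
where $\zeta_i:=w(X_{(i)},U_{(i)})-g(X_{(i)})+b(X_{(i)};U_{(i)},U_{(i+1)})$. Condition on $\mathcal X$. The $U_{(i)}$ are then iid uniform, so the $\zeta_i$ are bounded and $1$-dependent. They are centred and uncorrelated, because $\zeta_i$ integrates to zero in $U_{(i)}$, on which no later $\zeta_j$ depends. The variance of $\zeta_i$ is $v(X_{(i)})$, where $v(x):=\Var\,w(x,U)+\E\,b(x;U,U')^2$.

By the strong law, $n^{-1}\sum_{i<n}v(X_{(i)})\to\E v(X)$ almost surely. The conditional characteristic function of $n^{-1/2}\sum_{i<n}\zeta_i$ therefore converges almost surely to that of $\mathcal N(0,\E v(X))$. The sum of the $g(X_i)$ is $\mathcal X$-measurable and obeys the ordinary central limit theorem. By bounded convergence,
$$
\E\exp\big(\mathrm is(L_n-\E L_n)/\sqrt n\big)\to\exp\big(-\tfrac12s^2[\Var\,g(X)+\E v(X)]\big),\qquad s\in\mathbb R.
$$
Together with \eqref{eq:linear}, this shows that $T_n$ converges in distribution to $\mathcal N(0,\sigma^2)$ with
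\begin{equation}
\label{eq:sigma}
\sigma^2=\frac{\Var\,w(X,U)+\E\,b(X;U,U')^2}{\beta^2}.
\end{equation}

\emph{Step 4: degeneracy.} If $Y$ is almost surely a function of $X$, then $\rho(X;\cdot,\cdot)=0$ almost surely and $c=0$. Hence $\theta=0$, both terms in the numerator of \eqref{eq:sigma} vanish, and $\sigma=0$.

Conversely, let $\sigma=0$. Then $b(x;\cdot,\cdot)=0$ almost everywhere for $\Prob^X$-almost every $x$. Fix such an $x$ and put $\eta_j:=H(q(x,U_j))$ for $j=1,\dots,4$. Almost surely,
$$
|\eta_1-\eta_2|+|\eta_3-\eta_4|=\sum_{j=1}^4a(x,U_j)=|\eta_1-\eta_3|+|\eta_2-\eta_4|.
$$
Suppose the law of $\eta_1$ had two support points $s\ne t$. With positive probability, $\eta_1,\eta_2$ would be close to $s$ and $\eta_3,\eta_4$ close to $t$. The left-hand side would then be close to $0$ and the right-hand side close to $2|s-t|$, a contradiction. Thus $H(Y)=\E[H(Y)\mid X]$ almost surely. Since $Y=H^{-1}(H(Y))$ almost surely, where $H^{-1}$ is the quantile function, $Y$ is almost surely a measurable function of $X$.
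\end{proof}

\begin{remark}
As a check, let $Y$ be uniform on $(0,1)$ and independent of $X$. Then $a(x,u)=u^2-u+1/3$, $c(t)=2t(1-t)$ and $d(t)=1$ on $(0,1)$, $\beta=1/3$ and $\theta=1$. So $w$ is constant and $\E b^2=1/18-2/180=2/45$. Formula \eqref{eq:sigma} returns Chatterjee's value $\sigma^2=2/5$.
\end{remark}

\end{document}
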